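\documentclass{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[mathscr]{eucal}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Spec{\mathrm{Spec}}
\def\Ch{\mathrm{Ch}}
\def\Tor{\mathrm{Tor}}
\def\ord{\mathrm{ord}}
\def\ac{\mathrm{ac}}
\def\Lbb{\mathbb L}
\def\A{\mathbb A}
\def\Pbb{\mathbb P}
\def\cO{\mathcal O}
\def\hO{\widehat{\mathcal O}}
\def\cD{\mathcal D}
\def\hL{\widehat{\Lambda}}
\def\m{\mathfrak m}
\def\y{\mathbf y}

\title[Formal functions as slices of polynomials]{\bf Formal functions as slices of polynomials, and the monodromy conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every formal power series $f$ over a field of characteristic zero is the restriction of a polynomial $F$ to a smooth formal germ, in such a way that $F$ and $f$ have the same motivic zeta function and the Bernstein-Sato polynomial of $F$ divides that of $f$. Moreover, $f$ has the motivic zeta function, the motivic Milnor fiber and the monodromy eigenvalues of a polynomial in the same variables. Consequently, the monodromy conjecture and its strong form for formal and analytic functions are equivalent to the same conjectures for polynomials.
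\end{abstract}
\maketitle

\section{Introduction}
To a polynomial $f$ vanishing at the origin, Denef and Loeser \cite{DL1, DL3} attach a motivic zeta function $Z_f(T)$, modeled on the $p$-adic zeta function of Igusa \cite{Ig}. Its value at infinity gives the motivic Milnor fiber, which satisfies a Thom-Sebastiani theorem \cite{DL2, Loo}. Its poles are the subject of the monodromy conjecture, which predicts that they yield eigenvalues of the local monodromy. The strong form of the conjecture predicts that they are roots of the Bernstein-Sato polynomial $b_f(s)$. We refer to \cite{BSZ} and \cite{Es} for recent progress.

The theory of Kontsevich and Soibelman \cite{KS} needs these invariants for {\it formal} functions. Nicaise \cite{Ni} constructed the appropriate motivic integration, and L\^e \cite{Le} proved the Thom-Sebastiani theorem for formal functions in a localized Grothendieck ring. L\^e and Nguyen \cite{LN} developed the equivariant theory, and stressed that the extension to complex analytic germs is not automatic. Indeed, a germ with non-isolated singularities need not be a polynomial in any system of coordinates \cite{Wh}. The results for regular functions have therefore been carried over one at a time, and it is natural to ask whether formal functions can exhibit any new motivic behavior. In particular, could the monodromy conjecture be true for polynomials and false for a transcendental germ?

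We show that the answer is no, even for the strong form of the conjecture. For every formal function $f$ we construct a polynomial $F$ in more variables and a formal embedding $\sigma$ such that
$$f=F\circ\sigma,\qquad Z_F(T)=Z_f(T),\qquad b_F(s)\ \text{divides}\ b_f(s).$$
By truncating $\sigma$ one obtains polynomials in the original variables with the same zeta function and the same monodromy eigenvalues as $f$. We do not prove the monodromy conjecture for polynomials. What we prove is that any formal, complex analytic or $p$-adic analytic counterexample to the forms stated in Section \ref{sec3} produces a polynomial one.

The closest earlier results are the topological algebraicity of analytic germs, due to Mostowski \cite{Mo} and to Bilski, Parusi\'nski and Rond \cite{BPR}, and the theorem of de Fernex and Musta\c t\u a \cite{dFM} that formal power series have the same log canonical thresholds as polynomials. The equality of zeta functions comes from descending a resolution of singularities by Popescu's theorem \cite{Po}, which is a familiar device. Restriction of $\cD$-modules to transversal slices was studied by Dimca, Maisonobe, Saito and Torrelli \cite{DMST}. The main new point is the divisibility. It does not follow from equisingularity, since Bernstein-Sato polynomials jump in equisingular families (Remark \ref{example}). Nor does it follow by applying Artin approximation to the functional equation, since that equation involves the derivatives of $f$. Instead, we attach to each algebraic approximation of $f$ a $\cD$-module containing $\cD[s]f^s$. We show that these modules decrease and stabilize, and that the functional equation descends once they have stabilized.

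Section \ref{sec2} collects the known results that we use, and Section \ref{sec3} states the main theorem and its corollaries. Transversal slices are studied in Section \ref{sec4}. Section \ref{sec5} contains the stabilization argument, and the proofs are completed in Section \ref{sec6}.

\section{Preliminaries}\label{sec2}
We fix a field $k$ of characteristic zero. A {\it formal function} is a nonzero series $f\in k[[x_1,\dots,x_d]]$ with $f(0)=0$. A {\it regular germ} $(V,v,F)$ consists of a smooth irreducible $k$-variety $V$, a point $v\in V(k)$ and a nonzero regular function $F$ vanishing at $v$. We freely shrink $V$ around $v$. A regular germ defines a formal function by completion at $v$, and all invariants below are the local ones.

\subsection{Motivic zeta functions}
Let $\mathscr M_k^{\hat\mu}$ be the Grothendieck ring of $k$-varieties with a good action of $\hat\mu=\varprojlim\mu_m$, with the class $\Lbb$ of the affine line inverted \cite{DL3}. For $f\in k[[x_1,\dots,x_d]]$ with $f(0)=0$, put
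$$\mathscr X_m(f)=\left\{\varphi\in\left(tk[t]/t^{m+1}\right)^d \mid f(\varphi)\equiv t^m \bmod t^{m+1}\right\},$$
with $\mu_m$ acting by rescaling $t$, and
$$Z_f(T)=\sum_{m\geq 1}[\mathscr X_m(f)]\Lbb^{-md}T^m\in\mathscr M_k^{\hat\mu}[[T]].$$
The variety $\mathscr X_m(f)$ depends only on the restriction of $f$ to the $m$th infinitesimal neighborhood of the origin. The {\it naive} zeta function is defined in the same way by the condition $\ord_tf(\varphi)=m$.

A {\it log resolution} of a regular germ $(V,v,F)$ is a proper morphism $h:Y\to V$, with $Y$ smooth, which is an isomorphism over $\{F\neq0\}$ and such that $F\circ h$ defines a divisor $\sum_iN_iE_i$ with strict normal crossings. Write $K_{Y/V}=\sum_i(\nu_i-1)E_i$, and let $E_I^\circ$ be the set of points lying on $E_i$ exactly for $i\in I$. Near $E_I^\circ$ we have locally $F\circ h=u\prod_{i\in I}y_i^{N_i}$, with $u$ a unit and $y_i$ an equation of $E_i$. Extracting a root of $u^{-1}$ of order $\gcd_{i\in I}N_i$ defines a covering $\widetilde E_I^\circ$ of $E_I^\circ$. By Denef-Loeser \cite[Section 3.3]{DL3},
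\begin{equation}\label{DL}
Z_F(T)=\sum_{I\neq\emptyset}(\Lbb-1)^{|I|-1}\left[\widetilde E_I^\circ\times_V v\right]\prod_{i\in I}\frac{\Lbb^{-\nu_i}T^{N_i}}{1-\Lbb^{-\nu_i}T^{N_i}}.
\end{equation}
The naive zeta function is given by the same formula with coefficients $(\Lbb-1)^{|I|}[E_I^\circ\times_Vv]$. The motivic Milnor fiber is $\mathscr S_F=-\lim_{T\to\infty}Z_F(T)$.

\subsection{Bernstein-Sato polynomials}
Let $\cO$ be either the local ring of a smooth $k$-variety at a rational point (the {\it algebraic case}) or a formal power series ring over $k$. Let $\m$ be its maximal ideal and $\cD$ its ring of differential operators. For $0\neq F\in\m$, put
$$M_F=\cO[s,1/F]F^s,\qquad \Lambda_F=\cD[s]F^s\subset M_F.$$
The shift $\tau\left(a(s)F^s\right)=a(s+1)F^{s+1}$ is a $\cD$-linear automorphism of $M_F$, and $\tau s=(s+1)\tau$. The module $M_F$ is the increasing union of the $\tau^{-r}\Lambda_F$, $r\geq0$. The {\it Bernstein-Sato polynomial} $b_F(s)$ is the monic generator of the ideal of all $b\in k[s]$ with $b(s)\Lambda_F\subset\tau\Lambda_F$. In the formal case its existence is due to Bj\"ork \cite[Chapter 3]{Bj}. By faithful flatness, $b_F$ is unchanged by completion. It is also unchanged by adding a dummy variable and by multiplying $F$ by a unit.

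For a regular germ, let $W_F\subset T^*V$ be the closure of the set of covectors $c\,dF(w)$, where $F(w)\neq0$ and $c$ is a scalar. The next two results are usually stated over $\mathbb C$. They hold for $k$-varieties by the Lefschetz principle and faithful flatness.

\begin{theorem}[Kashiwara {\cite[Section 5]{Ka1}}]\label{Kash}
For a regular germ $(V,v,F)$, the $\cD_V$-module $\cD_V[s]F^s$ is coherent near $v$, with characteristic variety $W_F$. Its quotient by $\cD_V[s]F^{s+1}$ is holonomic.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.7]{Ka3}, \cite[Section 2.4]{HTT}}]\label{nonchar}
Let $\pi:V'\to V$ be a morphism of smooth varieties and $C$ a coherent $\cD_V$-module. Assume that $\pi$ is non-characteristic for $C$, that is, no nonzero covector of $\Ch(C)$ pulls back to zero. Then $\Tor_j^{\cO_V}(\cO_{V'},C)=0$ for $j>0$, the module $\pi^*C$ is coherent, and $\Ch(\pi^*C)$ is the set of pullbacks of the covectors of $\Ch(C)$.
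\end{theorem}

In particular, in this situation, if $\pi^*C$ vanishes near a point $v'$, then $C$ vanishes near $\pi(v')$.

\begin{theorem}[Bj\"ork {\cite[Chapter 3]{Bj}}]\label{Bjork}
Holonomic $\cD$-modules over a formal power series ring have finite length. If $Q$ is holonomic over $k[[x,z]]$, where $x$ and $z$ are tuples of variables, then $Q/(z)Q$ is holonomic over $k[[x]]$.
\end{theorem}

\section{The monodromy conjecture for formal functions}\label{sec3}

\subsection{The conjectures}
Let $f$ be a formal function. We consider finite families $(a_j,c_j)$ of pairs of positive integers such that
\begin{equation}\label{denominator}
Z_f(T)\prod_j\left(1-\Lbb^{-a_j}T^{c_j}\right)\in\mathscr M_k^{\hat\mu}[T].
\end{equation}
The {\it monodromy conjecture} for $f$ asserts that the family can be chosen so that every $-a_j/c_j$ is congruent modulo $\mathbb Z$ to a root of $b_f$. For a complex analytic germ this is the usual statement. Indeed, by Malgrange \cite{Ma} and Kashiwara \cite{Ka2}, the numbers $e^{2\pi i\alpha}$ with $b_f(\alpha)=0$ are the monodromy eigenvalues of $f$ at the points of $f^{-1}(0)$ near the origin.

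The {\it strong monodromy conjecture} asks that every $-a_j/c_j$ be a root of $b_f$. The version {\it with multiplicities} asks that $\prod_j(s+a_j/c_j)$ divide $b_f(s)$. Note that these are local statements: for a polynomial, $b_f$ is the Bernstein-Sato polynomial at the origin.

\subsection{Statement of results}
\begin{theorem}\label{main}
Let $f\in k[[x_1,\dots,x_d]]$ be a formal function. There are a polynomial $F\in k[w_1,\dots,w_n]$ and a tuple $\sigma\in k[[x]]^n$, with $\sigma(0)=0$ and with injective differential at $0$, such that $f=F\circ\sigma$ and the following hold.
\begin{itemize}
\item[(i)] $Z_F(T)=Z_f(T)$ in $\mathscr M_k^{\hat\mu}[[T]]$.
\item[(ii)] $b_F(s)$ divides $b_f(s)$.
\item[(iii)] For $N\geq\ord f$, let $\sigma_N$ be the part of $\sigma$ of degree at most $N$, and put $P_N=F\circ\sigma_N\in k[x_1,\dots,x_d]$. Then $Z_{P_N}(T)=Z_f(T)$, and the polynomials $b_{P_N}$, $b_F$ and $b_f$ have the same roots modulo $\mathbb Z$.
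\end{itemize}
The equalities in (i) and (iii) also hold for the naive zeta functions.
\end{theorem}

In particular, every motivic Milnor fiber of a formal function is the motivic Milnor fiber of a polynomial in the same number of variables.

\begin{corollary}\label{cor1}
\begin{itemize}
\item[(i)] If the strong monodromy conjecture, with or without multiplicities, holds for all polynomials over $k$, then it holds in the same form for all formal functions over $k$.
\item[(ii)] If the monodromy conjecture holds for all polynomials over $k$ in $d$ variables, then it holds for all formal functions over $k$ in $d$ variables.
\end{itemize}
The same is true for the naive zeta function and for its Hodge and topological specializations. For $k=\mathbb C$, the conclusions apply to all complex analytic germs.
\end{corollary}

Now let $k$ be a finite extension of $\mathbb Q_p$ and let $f$ be convergent. For a Schwartz-Bruhat function $\Phi$ supported near $0$ and a character $\chi$ of the group of units of $k$, Igusa's zeta function is
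$$Z(f,\Phi,\chi,s)=\int\Phi(x)\,\chi(\ac f(x))\,|f(x)|^s\,|dx|.$$
The local form of Igusa's strong conjecture asserts that the real parts of its poles are roots of $b_f$ whenever $\Phi$ is supported in a small enough neighborhood of $0$.

\begin{corollary}\label{cor2}
For every $p$-adic field $k$, the local form of Igusa's strong conjecture for polynomials over $k$ implies the same statement for all $k$-analytic germs.
\end{corollary}

The proofs are given in Section \ref{sec6}.

\section{Transversal slices}\label{sec4}
From now on, $\hO=k[[x_1,\dots,x_d]]$.

\subsection{Definition and first properties}
Let $(V,v,F)$ be a regular germ with a log resolution $h:Y\to V$. Let $L\subset T_vV$ be a subspace, and choose functions $z_1,\dots,z_e$ vanishing at $v$ whose differentials form a basis of the annihilator $L^\perp\subset T_v^*V$. We say that $L$ is {\it transversal to $h$} if, at every point $\y\in h^{-1}(v)$, the differentials of the $z_j\circ h$ and of the local equations $y_i$ of the components $E_i$ through $\y$ are linearly independent in $\Omega_{Y/k}\otimes k(\y)$. This does not depend on the choices.

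A {\it formal slice} is a $k$-morphism $\sigma:\Spec\,\hO\to V$ which sends the closed point to $v$ and has injective tangent map. It is {\it transversal} if the image of the tangent map is transversal to some log resolution.

\begin{proposition}\label{samezeta}
If $\sigma$ is a transversal formal slice, then $Z_{F\circ\sigma}(T)=Z_F(T)$. The same holds for the naive zeta functions.
\end{proposition}

\begin{proof}
Let $L$ be the image of the tangent map. For any choice of the $z_j$, consider the subvariety $S=\{z_1=\dots=z_e=0\}$, which is smooth at $v$. Since $h$ is proper, we may shrink $V$ so that $Y_S=Y\times_VS$ is smooth and the $E_i$ cut out on it a divisor with strict normal crossings. As $Y_S$ is nonempty, $F|_S\neq0$, and $Y_S\to S$ is a log resolution of $F|_S$. The multiplicities $N_i$ are unchanged, and so are the $\nu_i$ by adjunction. The fiber over $v$, its strata and their coverings are also unchanged. Hence (\ref{DL}) gives $Z_{F|_S}(T)=Z_F(T)$.

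Now fix $m\geq1$. The kernel of $\sigma^*:\hO_{V,v}\to\hO$ is generated by $e$ elements whose differentials form a basis of $L^\perp$. Choose the $z_j\in\cO_{V,v}$ congruent to them modulo the $(m+1)$th power of the maximal ideal. Then $\sigma$ identifies the $m$th infinitesimal neighborhood of the origin with that of $v$ in $S$. Thus $\mathscr X_m(F\circ\sigma)\cong\mathscr X_m(F|_S)$ equivariantly, and the coefficients of $T^m$ agree. The naive case is identical.
\end{proof}

\begin{lemma}\label{Thom}
If $L$ is transversal to $h$, then $W_F\cap L^\perp=\{0\}$.
\end{lemma}

\begin{proof}
Complete the $z_j$ to \'etale coordinates $(x,z)$ at $v$, and view all functions on $V$ as functions on $Y$. Near $\y\in h^{-1}(v)$ write $F=u\prod_{i\in I}y_i^{N_i}$, and choose $i_0\in I$. By transversality, the $y_i$ and $z_j$ are part of a system of \'etale coordinates near $\y$. Let $\theta_j$ be the coordinate vector field dual to $z_j$, and let $\delta$ be $y_{i_0}$ times the one dual to $y_{i_0}$. Then $\theta_j(F)/F$ is regular, and $\delta(F)/F=N_{i_0}+\delta(u)/u$ is a unit near $\y$. The regular vector field $\theta_j'=\theta_j-(\theta_j(F)/\delta(F))\,\delta$ kills $F$, sends $z_j$ to $1$ and kills the other $z_l$. By the chain rule,
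\begin{equation}\label{dependence}
\frac{\partial F}{\partial z_j}=-\sum_i\theta'_j(x_i)\frac{\partial F}{\partial x_i}\qquad\text{in }\cO_{Y,\y}.
\end{equation}

Let $\xi$ be a geometric point of $W_F\cap L^\perp$. By curve selection, there are an arc $\gamma(t)$ on $V$ centered at $v$, with $F(\gamma)\neq0$, and a Laurent series $c(t)$ such that $c\,dF(\gamma)$ specializes to $\xi$ at $t=0$. Since $\xi\in L^\perp$, all the $c\,(\partial F/\partial x_i)(\gamma)$ have positive order. The arc lifts to $Y$, so by (\ref{dependence}) the same is true of the $c\,(\partial F/\partial z_j)(\gamma)$. Hence $\xi=0$.
\end{proof}

\subsection{Every formal function is a transversal slice}\label{system}
The homomorphism $k[x]\to\hO$ is regular. By Popescu's theorem \cite{Po}, we can therefore write $\hO=\varinjlim B_\lambda$ for a directed system of smooth $k[x]$-algebras. Let $\sigma_\lambda:\Spec\,\hO\to\Spec\,B_\lambda$ be the natural morphism, $v_\lambda$ the image of the closed point, and $V_\lambda$ the component containing $v_\lambda$. The point $v_\lambda$ is rational. The tangent map of $\sigma_\lambda$ is injective, because $\sigma_\lambda$ is a morphism over $\A_k^d$. We denote its image by $L_\lambda$.

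Let $f\in\hO$ be a formal function. After restricting to large $\lambda$, we fix compatible elements $F_\lambda\in B_\lambda$ mapping to $f$. Then $(V_\lambda,v_\lambda,F_\lambda)$ is a regular germ and $f=F_\lambda\circ\sigma_\lambda$.

\begin{proposition}\label{existence}
For all sufficiently large $\lambda$, the slice $\sigma_\lambda$ is transversal.
\end{proposition}

\begin{proof}
By Hironaka \cite{Hi} (see also \cite{Te}), there is a regular closed subscheme $\widehat Y\subset\Pbb^l_{\hO}$ such that $\widehat Y\to\Spec\,\hO$ is an isomorphism over $\{f\neq0\}$ and $f$ defines a divisor with strict normal crossings on $\widehat Y$. Let $\Omega$ be the restriction to $\Pbb^l_k$ of the sheaf of differentials of $\Pbb^l_{\hO/\m^2}$ over $k$. It is locally free of rank $l+d$, and its fiber at a closed point is the Zariski cotangent space of $\Pbb^l_{\hO}$ at that point.

Each closed point of the closed fiber of $\widehat Y$ therefore has an affine neighborhood $U\subset\Pbb^l_{\hO}$, with functions $q_1,\dots,q_c$, $y_1,\dots,y_a$ and a unit $u$ on $U$, such that:
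\begin{itemize}
\item[(a)] $\widehat Y\cap U$ is defined by $q_1,\dots,q_c$;
\item[(b)] $f=u\prod_iy_i^{N_i}$ on $\widehat Y\cap U$;
\item[(c)] the $dq_j$ and $dy_i$ are linearly independent in every fiber of $\Omega$ over $U\cap\Pbb^l_k$.
\end{itemize}
Finitely many such $U$ cover the closed fiber, and hence $\widehat Y$, by properness. By \cite[Section 8]{EGA}, these finitely presented data descend to $B_\lambda$ for all large $\lambda$. We get a closed subscheme $Y_\lambda\subset\Pbb^l_{B_\lambda}$, which maps isomorphically to the base over $\{F_\lambda\neq0\}$ and is covered by open sets $U_\lambda$ on which (a) and (b) hold with $F_\lambda$ in place of $f$.

The fiber of $Y_\lambda$ over $v_\lambda$ is the closed fiber of $\widehat Y$. At a point $\y$ of this fiber, restriction along $\sigma_\lambda$ gives an exact sequence
$$0\to L_\lambda^\perp\otimes k(\y)\to\Omega_{\Pbb^l_{B_\lambda}/k}\otimes k(\y)\to\Omega\otimes k(\y)\to0.$$
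By (c), the $dq_j$, the $dy_i$ and a basis of $L_\lambda^\perp$ are linearly independent in the middle term. Thus, near the fiber, $Y_\lambda$ is smooth and $F_\lambda$ defines a divisor with strict normal crossings. By properness, $Y_\lambda$ is a log resolution over a neighborhood of $v_\lambda$. The same independence shows that $L_\lambda$ is transversal to it.
\end{proof}

\begin{remark}
The proof identifies the closed fibers of $\widehat Y$ and $Y_\lambda$, together with their strata and coverings. By (\ref{DL}) and Proposition \ref{samezeta}, $-\lim_{T\to\infty}Z_f(T)$ is therefore the motivic Milnor fiber of $f$ as defined by means of a resolution in \cite{KS} and \cite{Le}.
\end{remark}

\begin{remark}\label{example}
Transversality alone does not imply that $b_F$ divides $b_f$. The function $f=x^4+y^5$ is the slice $z=0$ of the equisingular family $F=x^4+y^5+zx^2y^3$. The number $-11/20$ is a root of the Bernstein-Sato polynomial of $x^4+y^5+x^2y^3$ (cf. \cite{Ya}). By rescaling, it is a root for $F$ at the points $(0,0,z)$ with $z\neq0$, and hence at the origin. It is not a root of $b_f$.
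\end{remark}

\section{Descent of the functional equation}\label{sec5}

\subsection{Pulling back submodules of $M_F$}
Let $(V,v,F)$ be a regular germ, put $\cO=\cO_{V,v}$, and let $L\subset T_vV$ be a subspace with $W_F\cap L^\perp=\{0\}$. Let $\phi:\cO\to\cO'$ be a local $k$-homomorphism, where $\cO'$ is algebraic or formal, with maximal ideal $\m'$ and ring of differential operators $\cD'$. We call $\phi$ {\it admissible} if $F'=\phi(F)$ is nonzero and the image of the tangent map contains $L$.

Such a $\phi$ induces a $k[s]$-linear map $\phi:M_F\to M_{F'}=\cO'\otimes_{\cO}M_F$, which commutes with $\tau$. If $w_1,\dots,w_n$ are \'etale coordinates at $v$ and $\delta$ is a derivation of $\cO'$, then
\begin{equation}\label{chain}
\delta(\phi(a))=\sum_i\delta(\phi(w_i))\,\phi(\partial_{w_i}a),\qquad a\in M_F.
\end{equation}
For an $\cO$-submodule $N\subset M_F$, let $\phi^\sharp N\subset M_{F'}$ be the $\cO'$-submodule spanned by $\phi(N)$. By (\ref{chain}), if $N$ is a $\cD$-module, then $\phi^\sharp N$ is a $\cD'$-module. The operation $\phi^\sharp$ is transitive, and it commutes with sums, with $\tau$ and with multiplication by elements of $k[s]$. Note that
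\begin{equation}\label{inclusion}
\Lambda_{F'}\subset\phi^\sharp\Lambda_F.
\end{equation}
The inclusion may be strict, since the right side also contains the derivatives of $F^s$ in the directions normal to the image.

\begin{lemma}\label{generation}
There is a finite subset $G\subset\Lambda_F$ such that, for every admissible $\phi$, the $\cD'$-module $\phi^\sharp\Lambda_F$ is generated by $\phi(G)$. In particular, $\tau^r\phi^\sharp\Lambda_F\subset\Lambda_{F'}$ for some $r\geq0$.
\end{lemma}

\begin{proof}
By Theorem \ref{Kash}, $\Lambda_F$ has a good filtration $(\Gamma_j)$ whose graded module is supported on $W_F$. Let $\partial_1,\dots,\partial_c$ be derivations of $\cO$ whose values at $v$ span $L$. The quotient of the graded module by $\m$ and by the symbols of the $\partial_i$ is supported on $W_F\cap L^\perp=\{0\}$, so it is finite dimensional. Hence there is a $j_0$ such that
$$\Gamma_j=\m\Gamma_j+\sum_i\partial_i\Gamma_{j-1}+\Gamma_{j-1}\qquad\text{for } j>j_0.$$
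Let $G$ be a finite set of generators of the $\cO$-module $\Gamma_{j_0}$.

Given an admissible $\phi$, choose derivations $\delta_i$ of $\cO'$ whose values at the closed point map to those of the $\partial_i$. Put $\Gamma_j'=\phi^\sharp\Gamma_j$, which is a finite $\cO'$-module. By (\ref{chain}), for $a\in\Gamma_{j-1}$ the element $\delta_i\phi(a)$ lies in $\Gamma_j'$ and is congruent to $\phi(\partial_ia)$ modulo $\m'\Gamma'_j$. Therefore
$$\Gamma'_j=\m'\Gamma'_j+\sum_i\cO'\delta_i\phi(\Gamma_{j-1})+\Gamma'_{j-1}\qquad\text{for } j>j_0.$$
Nakayama's lemma gives $\Gamma_j'\subset\cD'\Gamma'_{j-1}$, and the first assertion follows by induction on $j$. The second holds because the finite set $\phi(G)$ lies in some $\tau^{-r}\Lambda_{F'}$.
\end{proof}

\begin{lemma}\label{faithful}
Let $\phi$ be admissible, with $\cO'$ algebraic. Let $N_1\subset N_2$ be finitely generated $\cD$-submodules of $M_F$. If $\phi^\sharp N_1=\phi^\sharp N_2$, then $N_1=N_2$.
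\end{lemma}

\begin{proof}
The modules $\tau^{-r}\Lambda_F$ are isomorphic to $\Lambda_F$ and exhaust $M_F$. So every finitely generated subquotient of $M_F$ has its characteristic variety in $W_F$. The morphism of varieties defined by $\phi$ is non-characteristic for any such subquotient at the marked point, and hence near it, since $W_F$ is closed and conic. By Theorem \ref{nonchar} and passage to the limit, $\Tor_1^{\cO}(\cO',M_F/N_i)=0$. Thus $\cO'\otimes N_i=\phi^\sharp N_i$ for $i=1,2$. It follows that $\cO'\otimes(N_2/N_1)=0$, and so $N_2/N_1=0$, again by Theorem \ref{nonchar}.
\end{proof}

\begin{lemma}\label{modZ}
Let $\phi$ be admissible. Every root of $b_{F'}$ is congruent modulo $\mathbb Z$ to a root of $b_F$. If $\cO'$ is algebraic, the converse also holds.
\end{lemma}

\begin{proof}
Put $\Lambda'=\phi^\sharp\Lambda_F$ and choose $r$ with $\tau^r\Lambda'\subset\Lambda_{F'}\subset\Lambda'$. The polynomial $\prod_{j=0}^rb_F(s+j)$ maps $\Lambda'$ into $\tau^{r+1}\Lambda'\subset\tau\Lambda_{F'}$, so it is divisible by $b_{F'}$. In the same way, $c(s)=\prod_{j=0}^rb_{F'}(s-j)$ maps $\tau^{-r}\Lambda_{F'}$ into $\tau\Lambda_{F'}$, and hence $\Lambda'$ into $\tau\Lambda'$. In the algebraic case, Lemma \ref{faithful} applied to $\tau\Lambda_F\subset\tau\Lambda_F+c(s)\Lambda_F$ shows that $b_F$ divides $c$.
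\end{proof}

\subsection{Stabilization}
We return to the directed system of Subsection \ref{system}, keeping only indices large enough for Proposition \ref{existence} to apply. Put $\cO_\lambda=\cO_{V_\lambda,v_\lambda}$, $M_\lambda=M_{F_\lambda}$ and $\Lambda_\lambda=\Lambda_{F_\lambda}$. We have
\begin{equation}\label{limit}
\hO=\varinjlim\cO_\lambda,\qquad M_f=\varinjlim M_\lambda.
\end{equation}
By Lemma \ref{Thom}, the previous subsection applies to $F_\lambda$ and $L_\lambda$. The maps $\cO_\lambda\to\hO$ and $\cO_\lambda\to\cO_\mu$, for $\mu\geq\lambda$, are admissible, because the first factors through the second. Denote by
$$\hL_\lambda\subset M_f,\qquad \Lambda_{\lambda,\mu}\subset M_\mu$$
the modules obtained from $\Lambda_\lambda$ by the corresponding operations $\phi^\sharp$. By (\ref{inclusion}) and transitivity,
\begin{equation}\label{decreasing}
\Lambda_\mu\subset\Lambda_{\lambda,\mu},\qquad \Lambda_f\subset\hL_\mu\subset\hL_\lambda\qquad(\mu\geq\lambda).
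\end{equation}

\begin{proposition}\label{stable}
There is an index $\lambda$ such that $\Lambda_\mu=\Lambda_{\lambda,\mu}$ for every $\mu\geq\lambda$.
\end{proposition}

\begin{proof}
Fix any index $\kappa$. By Lemma \ref{generation}, there is an $r$ with $\tau^r\hL_\kappa\subset\Lambda_f$. Hence $\hL_\kappa/\Lambda_f$ is a quotient of
$$\hO\otimes_{\cO_\kappa}\left(\Lambda_\kappa/\tau^r\Lambda_\kappa\right).$$
The module $\Lambda_\kappa/\tau^r\Lambda_\kappa$ is holonomic by Theorem \ref{Kash}, and so is its extension to the completion of $\cO_\kappa$. We can write this completion as $k[[x,z]]$, in such a way that the map to $\hO$ is reduction modulo $(z)$. By Theorem \ref{Bjork}, $\hL_\kappa/\Lambda_f$ has finite length. In view of (\ref{decreasing}), there is an index $\lambda\geq\kappa$ such that
\begin{equation}\label{formalstable}
\hL_\mu=\hL_\lambda\qquad\text{for all }\mu\geq\lambda.
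\end{equation}

Let $\mu\geq\lambda$, and let $G\subset\Lambda_\lambda$ be the finite set given by Lemma \ref{generation}. By (\ref{formalstable}), the image in $M_f$ of each element of $G$ is a finite $\hO$-linear combination of images of elements of $\Lambda_\mu$. By (\ref{limit}), these finitely many relations already hold in $M_\nu$ for some $\nu\geq\mu$. In other words, the image of $G$ in $M_\nu$ lies in $\Lambda_{\mu,\nu}$. That image generates $\Lambda_{\lambda,\nu}$ over the differential operators of $\cO_\nu$, so $\Lambda_{\mu,\nu}=\Lambda_{\lambda,\nu}$.

The two modules $\Lambda_\mu\subset\Lambda_{\lambda,\mu}$ are finitely generated, by Theorem \ref{Kash} and Lemma \ref{generation}. We have just seen that they become equal under $\phi^\sharp$ for the map $\phi:\cO_\mu\to\cO_\nu$. By Lemma \ref{faithful}, they are equal.
\end{proof}

\begin{corollary}\label{divides}
There is an index $\mu$ such that $b_{F_\mu}$ divides $b_f$.
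\end{corollary}

\begin{proof}
Take $\lambda$ as in Proposition \ref{stable}. We have $b_f(s)f^s\in\tau\Lambda_f\subset\tau\hL_\lambda$. Thus $b_f(s)f^s$ is a finite $\hO$-linear combination of images of elements of $\tau\Lambda_\lambda$. By (\ref{limit}), this relation holds in some $M_\mu$ with $\mu\geq\lambda$. Therefore
$$b_f(s)F_\mu^s\in\tau\Lambda_{\lambda,\mu}=\tau\Lambda_\mu,$$
which is the assertion.
\end{proof}

\section{Proof of Theorem \ref{main} and its corollaries}\label{sec6}

\subsection{From regular germs to polynomials}
The following norm argument is standard.

\begin{lemma}\label{norm}
For a regular germ $(V,v,H)$ of dimension $l$, there are a morphism $\rho:V\to\A_k^l$, defined and \'etale near $v$, with $\rho(v)=0$, and a polynomial $Q$ such that $Q\circ\rho=uH$, where $u\in\cO_{V,v}$ and $u(v)=1$.
\end{lemma}

\begin{proof}
We may assume that $V$ is closed in an affine space and that $v$ is the origin. Since $k$ is infinite and $H^{-1}(0)$ has dimension $l-1$, a general linear projection $\rho:V\to\A_k^l$ is finite, is \'etale at $v$, and satisfies $\rho^{-1}(0)\cap H^{-1}(0)=\{v\}$. It is flat because $V$ is smooth. Let $Q$ be the norm of $H$. After completing $\A_k^l$ at $0$, the coordinate ring of $V$ splits as the product of $\hO_{V,v}\cong\hO_{\A^l,0}$ and a factor in which $H$ is invertible. Hence $Q\circ\rho$ and $H$ generate the same ideal of $\hO_{V,v}$, and so the same ideal of $\cO_{V,v}$. Rescaling $Q$ gives $u(v)=1$.
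\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\mu$ as in Corollary \ref{divides}, and apply Lemma \ref{norm} to $(V_\mu,v_\mu,F_\mu)$. Let $w_0$ be a new variable, and put
$$F=(1+w_0)Q,\qquad V=V_\mu\times\A_k^1,\qquad v=(v_\mu,0).$$
The map $\rho\times\mathrm{id}:V\to\A_k^n$, where $n=\dim V$, is \'etale at $v$. We use it to identify the completion of $V$ at $v$ with that of $\A_k^n$ at $0$. On $V$ we have $F=(1+w_0)uF_\mu$. Define
$$\sigma=\left(\sigma_\mu,\ (u\circ\sigma_\mu)^{-1}-1\right).$$
This is a formal slice, and $F\circ\sigma=f$. If $Y_\mu$ is a log resolution to which $\sigma_\mu$ is transversal, then $Y_\mu\times\A_k^1$ is a log resolution of $F$ near $v$, and $\sigma$ is transversal to it. Proposition \ref{samezeta} gives (i). Since $(1+w_0)u$ is a unit, $b_F=b_{F_\mu}$, and (ii) follows from Corollary \ref{divides}.

The truncation $\sigma_N$ defines a formal slice of $V$ with the same tangent map as $\sigma$. Thus $Z_{P_N}=Z_F$ by Proposition \ref{samezeta}, and likewise for the naive zeta functions. Moreover, $P_N\neq0$ because $N\geq\ord f$. The slice $\sigma_N$ is the completion of the morphism $\A_k^d\times_{\A_k^n}V\to V$, whose source is \'etale over $\A_k^d$ at $(0,v)$. By Lemmas \ref{Thom} and \ref{modZ}, $b_{P_N}$ and $b_F$ have the same roots modulo $\mathbb Z$. Finally, every root of $b_f$ is congruent to a root of $b_F$ by Lemma \ref{modZ}, and every root of $b_F$ is a root of $b_f$ by (ii). This proves (iii).
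\end{proof}

\subsection{The monodromy conjectures}
\begin{proof}[Proof of Corollary \ref{cor1}]
By Theorem \ref{main}, the same families $(a_j,c_j)$ satisfy (\ref{denominator}) for $f$, for $F$ and for $P_N$. For (i), apply the hypothesis to $F$ and use that $b_F$ divides $b_f$. For (ii), apply it to $P_N$ and use the congruence of the roots. The naive zeta functions also coincide, and hence so do their specializations.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $f$ be convergent. Take $F$, $V$, $\sigma$ and the log resolution $h:Y\to V$ from the proof of Theorem \ref{main}, and identify a neighborhood of $v$ in $V(k)$ with a neighborhood of $0$ in $k^n$. By Artin's theorem \cite{Ar}, we may replace $\sigma$ by a convergent solution of $F\circ\sigma=f$ with the same linear part. It is still transversal. Choose analytic coordinates $(x,z)$ near $0\in k^n$ in which $\sigma(x)=(x,0)$. Choose a small product of balls $B\times B'$ on which the Jacobian of these coordinates has constant absolute value. By properness we may assume that, above $B\times B'$, the $z_j$ and the local equations of the $E_i$ have independent differentials.

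Fix $\chi$ and a Schwartz-Bruhat function $\Phi$ supported in $B$. Each point of the compact manifold $h^{-1}(B\times0)$ has a chart $(y_1,\dots,y_d,z)$ on $Y(k)$ in which
$$F\circ h=u\prod_iy_i^{N_i},\qquad h^*(dx\wedge dz)=u'\prod_iy_i^{\nu_i-1}\,dy\wedge dz,$$
and in which $|u|$, $|u'|$, $\chi(\ac\,u)$ and $\Phi(x\circ h)$ are constant. Here $N_i=0$ and $\nu_i=1$ for the coordinates that do not define a component of the divisor. Partition $h^{-1}(B\times0)$ into finitely many compact open sets $C_a$, each contained in one chart. For a small enough ball $B''\subset B'$ around $0$, the sets $C_a\times B''$, taken in their charts, form a partition of $h^{-1}(B\times B'')$. On each of them the integrand is independent of $z$. Hence
$$\int_{B\times B''}\Phi(x)\,\chi(\ac F)\,|F|^s\,|dx\wedge dz|=\mathrm{vol}(B'')\,Z(f,\Phi,\chi,s).$$
Up to a constant factor, the left side is an Igusa zeta function of the polynomial $F$, with a test function supported in $B\times B'$. If $B\times B'$ was chosen small enough, the real parts of its poles are roots of $b_F$ by hypothesis. They are then roots of $b_f$ by Theorem \ref{main}(ii).
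\end{proof}

\end{document}
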